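\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=black, urlcolor=blue, citecolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}

\begin{document}

\title[A short proof of the sharp threshold over finite fields]{A short proof of the sharp threshold for cokernels of random matrices over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
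We give a short, self-contained proof of a theorem of Lee: if $c>1$ and the entries of a random $n\times n$ matrix over $\mathbb{F}_p$ are independent, with no atom larger than $1-\frac{c\log n}{n}$, then its cokernel has the same limiting law as that of a uniform matrix. We replace the columns by uniform ones, one at a time, and show that the total error is at most the Fourier sum that controls the first moment of the size of the kernel. No higher moment and no solution of a moment problem is needed. The proof bounds the total variation distance to the uniform model by $O(n^{1-c})$, and it also covers Shen's extension to $\frac{\log n+\omega(1)}{n}$.
\end{abstract}
\maketitle

\section{Introduction} \label{Sec1}

Fix a prime $p$, and let $\M_n(\fp)$ be the space of $n\times n$ matrices over the field $\fp$ of order $p$. The \emph{cokernel} of $A\in\M_n(\fp)$ is $\cok(A):=\fp^n/A\fp^n\cong\fp^{n-\rank(A)}$. Let $U(n)$ be uniformly distributed in $\M_n(\fp)$, and put $\eta_m:=\prod_{j=1}^m(1-p^{-j})$ for $0\le m\le\infty$. A matrix of rank $n-k$ is specified by its image together with a surjection of $\fp^n$ onto that image. Counting these two choices gives the classical formula
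\begin{equation} \label{eq_unif}
\bP(\rank(U(n))=n-k)
=\frac{1}{p^{n^2}}\cdot\frac{p^{k(n-k)}\eta_n}{\eta_k\eta_{n-k}}\cdot\frac{p^{n(n-k)}\eta_n}{\eta_k}
\;\longrightarrow\; p^{-k^2}\frac{\eta_\infty}{\eta_k^2}\qquad(n\to\infty).
\end{equation}

This limit persists far beyond the uniform model. Call a random element of $\fp$ \emph{$\al$-balanced} if each of its values has probability at most $1-\al$. Call a random matrix \emph{$\al$-balanced} if its entries are independent and $\al$-balanced, with laws that may differ from entry to entry. Wood \cite{Woo19} obtained the limit in \eqref{eq_unif} for $\al$-balanced matrices with $\al>0$ fixed, and Nguyen and Wood \cite{NW22} obtained it for $\al_n$-balanced matrices with $n\al_n/\log n\to\infty$; both results hold more generally for cokernels over $\zp$. Sparse matrices whose nonzero entries are uniform on $\fp^*$ had been studied earlier by Bl\"omer, Karp and Welzl \cite{BKW97} and Cooper \cite{Coo00}, among others.

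Wood \cite[Open Problem 3.3]{Woo23} asked how close to $\frac{\log n}{n}$ one may take $\al_n$. Lee gave the following answer over $\fp$, and showed that zero columns destroy the conclusion when $\al_n=\frac{\log n+s}{n}$ with $s$ fixed.

\begin{thm} \label{thm_main}
(\cite[Theorem 1.3]{Lee25}) Fix $c>1$. For each $n\ge1$ let $A(n)$ be a random matrix in $\M_n(\fp)$, and suppose that $A(n)$ is $\frac{c\log n}{n}$-balanced once $n$ is large enough. Then for each integer $k\ge0$,
\begin{equation} \label{eq_main}
\lim_{n\to\infty}\bP(\cok(A(n))\cong\fp^k)
=\lim_{n\to\infty}\bP(\rank(A(n))=n-k)
=p^{-k^2}\frac{\prod_{j=1}^\infty(1-p^{-j})}{\prod_{j=1}^k(1-p^{-j})^2}.
\end{equation}
\end{thm}

Jung, Lee and Yu \cite{JLY26} extended this theorem to nonsymmetric, symmetric and alternating matrices over $\zp$. Shen \cite{She26b} extended it to rational canonical forms, under the weaker hypothesis $n\al_n-\log n\to\infty$. All three proofs compute the expected number of homomorphisms or surjections from the cokernel to every finite target, and then invoke a theorem that recovers a distribution from these moments. For the target $\fp^r$ with $r\ge2$, two vectors can be nonzero and yet orthogonal. Most of the work in \cite{Lee25} is caused by this fact, which leads to a case analysis of ``popular values'' and of the subspaces they span. Shen sharpens the estimates but keeps that case analysis.

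The purpose of this paper is to show that the case $r=1$ is enough. We deduce Theorem \ref{thm_main} from the following quantitative statement, where $\dtv$ denotes the total variation distance between the laws of two random variables.

\begin{thm} \label{thm_main2}
There is a constant $C_p$, depending only on $p$, such that for all $n\ge1$, all $0<\al\le n^{-1/2}$ and every $\al$-balanced random matrix $A$ in $\M_n(\fp)$,
$$
\dtv(\rank(A),\rank(U(n)))\le C_p\,ne^{-\al n}.
$$
\end{thm}

For $\al=\frac{c\log n}{n}$ and large $n$ the right-hand side is $C_pn^{1-c}$, so Theorem \ref{thm_main} follows from Theorem \ref{thm_main2} and \eqref{eq_unif}. Taking $\al=\min(\al_n,n^{-1/2})$ gives \eqref{eq_main} for $\al_n$-balanced matrices whenever $n\al_n-\log n\to\infty$, which is the rank case of Shen's theorem. Our argument concerns only the rank over $\fp$. It does not reprove the other results of \cite{JLY26, She26b}, nor the convergence of higher moments \cite[Theorem 1.4]{Lee25} through which Lee reaches Theorem \ref{thm_main}.

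We use Lindeberg's replacement method \cite{Lin22}. The closest earlier work is that of Lvov \cite[Section 2]{Lvo26}, who treats i.i.d.\ entries with a fixed law over a finite local ring by replacing one column at a time and expanding each error in characters. Related arguments appear in Maples \cite{Map10} and Shen \cite{She26a}. In Lvov's setting each error is exponentially small, so one can afford to multiply a uniform bound by $n$. In our setting the bound for the first replacement may already have order $n^{1-c}$, and multiplying by $n$ would require $c>2$. The new step is to add the $n$ bounds without loss. They turn out to be disjoint pieces of Lee's Fourier sum for $r=1$, and the piece belonging to the $j$-th replacement is indexed by frequencies whose first nonzero coordinate is the $j$-th.

Section \ref{Sub21} proves this comparison inequality. The remaining two sections estimate the sum for $r=1$, with complete proofs but along known lines. The division according to the sizes of the two supports is from \cite[Sections 2.1--2.3]{Lee25}. The convexity bound \eqref{eq_avg} and its use for small supports are from \cite[Section 3.1]{She26b}, where the bound is proved for two-point laws. We symmetrize the entries instead, which makes the reduction to two-point laws in those papers unnecessary.

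\section{Proof of main theorem} \label{Sec2}

Let $\ze:=\exp(2\pi\mathrm{i}/p)$ and $U:=U(n)$. For $v\in\fp^n$, write $|v|$ for the number of nonzero coordinates of $v$. Implied constants depend only on $p$. For a random matrix $A$ in $\M_n(\fp)$, set
$$
S(A):=\frac{1}{p^n}\sum_{v,w\in\fp^n\setminus\{0\}}\bigl|\bE(\ze^{v^TAw})\bigr|.
$$
Without the absolute values, this sum would be the difference between the expected sizes of the kernels of $A$ and $U$. We prove two statements about it.

\begin{thm} \label{thm_comp}
If the columns of $A$ are independent, then $\dtv(\rank(A),\rank(U))\le S(A)$.
\end{thm}

\begin{thm} \label{thm_sum}
There is $\ep_0=\ep_0(p)>0$ with the following property. If $A$ is $\al$-balanced, $0<\al\le n^{-1/2}$ and $\ep:=ne^{-\al n}\le\ep_0$, then $S(A)=O(\ep)$.
\end{thm}

Together they give Theorem \ref{thm_main2} when $ne^{-\al n}\le\ep_0$. In the opposite case that theorem is trivial provided $C_p\ge1/\ep_0$, because $\dtv\le1$.

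\subsection{Reduction to the first moment} \label{Sub21}

\begin{proof}[Proof of Theorem \ref{thm_comp}]
Take $U$ independent of $A$, and denote the columns of $A$ and $U$ by $A_l$ and $U_l$. Put $\phi_l(v):=\bE(\ze^{v\cdot A_l})$, so that $\bE(\ze^{v^TAw})=\prod_{l=1}^n\phi_l(w_lv)$. The matrices
$$
B_j:=(U_1,\ldots,U_j,A_{j+1},\ldots,A_n)\qquad(0\le j\le n)
$$
pass from $B_0=A$ to $B_n=U$. Let $d_j:=\dtv(\rank(B_{j-1}),\rank(B_j))$.

Fix $1\le j\le n$, and let $W$ be the span of the $n-1$ columns $U_1,\ldots,U_{j-1},A_{j+1},\ldots,A_n$ common to $B_{j-1}$ and $B_j$. Then $W$ is independent of $A_j$ and $U_j$, and $|W^\perp|\ge p$. Each of the two matrices has rank $\dim W$ if its $j$-th column lies in $W$, and rank $\dim W+1$ otherwise. By orthogonality of characters,
$$
\bP(A_j\in W\mid W)-\bP(U_j\in W\mid W)=\frac{1}{|W^\perp|}\sum_{v\in W^\perp\setminus\{0\}}\phi_j(v).
$$
Taking absolute values and averaging over $W$, we get
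$$
d_j\le\frac1p\sum_{v\ne0}|\phi_j(v)|\,\bP(v\in W^\perp).
$$
A fixed $v\ne0$ is orthogonal to $U_l$ with probability $\frac1p$, and to $A_l$ with probability $\frac1p\sum_{t\in\fp}\phi_l(tv)$. Since the columns are independent,
$$
d_j\le\frac{1}{p^n}\sum_{v\ne0}|\phi_j(v)|\prod_{l>j}\sum_{w_l\in\fp}|\phi_l(w_lv)|
=\frac{1}{p^n}\sum_{v\ne0}\ \sum_{w=(0,\ldots,0,1,w_{j+1},\ldots,w_n)}\bigl|\bE(\ze^{v^TAw})\bigr|,
$$
where the $1$ is in position $j$. The vectors $w$ occurring here are nonzero, and none occurs for two values of $j$. Hence $d_1+\cdots+d_n\le S(A)$, and the triangle inequality finishes the proof.
\end{proof}

\subsection{Bounds for the Fourier coefficients} \label{Sub22}

\begin{lem} \label{lem_fourier}
Let $A$ be $\al$-balanced with $0<\al\le\frac12$, and put $\be:=\al(1-\al)$. For all nonzero $v,w\in\fp^n$,
\begin{align}
\bigl|\bE(\ze^{v^TAw})\bigr|&\le\exp\bigl(-8\be|v||w|/p^2\bigr), \label{eq_point}\\
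\frac{1}{p^n}\sum_{u\in\fp^n}\bigl|\bE(\ze^{v^TAu})\bigr|&\le\left(\frac{1+e^{-2\be|v|}}{2}\right)^n. \label{eq_avg}
\end{align}
\end{lem}

\begin{proof}
Let $x=A_{kl}$ be an entry, $x'$ an independent copy of it, and $m\le1-\al$ its largest atom. Then $\bP(x=x')$ is at most $\frac12$ if $m\le\frac12$, and at most $m^2+(1-m)^2$ otherwise. In both cases $\bP(x\ne x')\ge2\be$. For $t\in\fp$, define
$$
s_{kl}(t):=\bE\Bigl(\sin^2\frac{\pi t(x-x')}{p}\Bigm| x\ne x'\Bigr)\in[0,1].
$$
This function has average $\frac12$ over $\fp$, and $s_{kl}(t)\ge\sin^2\frac{\pi}{p}\ge\frac{4}{p^2}$ for $t\ne0$. Moreover,
$$
|\bE(\ze^{tx})|^2=\bE\Bigl(\cos\frac{2\pi t(x-x')}{p}\Bigr)=1-2\,\bP(x\ne x')\,s_{kl}(t)\le e^{-4\be s_{kl}(t)}.
$$
The entries are independent, so for every $u\in\fp^n$,
$$
\bigl|\bE(\ze^{v^TAu})\bigr|\le\prod_{l=1}^ne^{-2\be\sigma_l(u_l)},
\qquad\text{where }\ \sigma_l(t):=\sum_{k:\,v_k\ne0}s_{kl}(v_kt).
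$$
For $t\ne0$ we have $\sigma_l(t)\ge4|v|/p^2$, which gives \eqref{eq_point}. Also, $\sigma_l$ takes values in $[0,|v|]$ and has average $|v|/2$ over $\fp$. The convex function $y\mapsto e^{-2\be y}$ lies below its chord on $[0,|v|]$, so the average of $e^{-2\be\sigma_l}$ is at most $\frac12(1+e^{-2\be|v|})$. Multiplying over $l$ gives \eqref{eq_avg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_sum}} \label{Sub23}

Since $\al n\le\sqrt n$, we have $\ep\ge ne^{-\sqrt n}$. Thus every quantity that decays exponentially in $n$ is $O(\ep)$. For the same reason, by taking $\ep_0<1$ small we may assume that $n$ is large in terms of $p$; in particular $\al\le\frac12$. Put $\be:=\al(1-\al)$ and $\la:=\be n$. From $\al^2n\le1$ and $\ep<1$ we obtain
\begin{equation} \label{eq_lambda}
\la\be=\frac{\la^2}{n}\le1,\qquad ne^{-\la}\le e\ep,\qquad\la\ge\log n-1.
\end{equation}
Fix $\delta=\delta(p)\in(0,1)$ with $(ep/\delta)^\delta\le\frac32$.

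By \eqref{eq_point}, the pairs with $|v|>\delta n$ and $|w|>\delta n$ contribute at most $p^n\exp(-8\delta^2\la n/p^2)$ to $S(A)$. This is at most $e^{-n}$, as $\la$ is large. For the pairs with $|v|\le\delta n$ we use \eqref{eq_avg}, and for those with $|w|\le\delta n$ we use \eqref{eq_avg} for $A^T$, which is also $\al$-balanced. There are $\binom ni(p-1)^i\le(epn/i)^i$ vectors with exactly $i$ nonzero coordinates, so
$$
S(A)\le e^{-n}+2\sum_{1\le i\le\delta n}T_i,
\qquad\text{where }\ T_i:=\Bigl(\frac{epn}{i}\Bigr)^i\left(\frac{1+e^{-2\be i}}{2}\right)^n.
$$

Suppose first that $1/\be<i\le\delta n$. The function $(epn/i)^i$ increases for $i\le n$, and $\frac12(1+e^{-2})<\frac35$. Therefore $T_i\le(\frac32\cdot\frac35)^n=(\frac{9}{10})^n$, and these terms sum to $O(\ep)$.

Now suppose that $1\le i\le1/\be$. The inequality $\frac12(1+e^{-2x})=e^{-x}\cosh x\le e^{-x+x^2/2}$ gives $T_i\le\rho(i)^i$, where
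$$
\rho(y):=\frac{epn}{y}\exp\Bigl(-\la+\frac{\la\be y}{2}\Bigr).
$$
As $\log\rho$ is convex, the maximum of $\rho$ on $[1,1/\be]$ is attained at an endpoint. By \eqref{eq_lambda},
$$
\rho(1)=ep\,ne^{-\la}e^{\la\be/2}\le13p\,\ep,
\qquad
\rho(1/\be)=ep\,\la e^{-\la/2}\le ep\sqrt{ne^{-\la}}\le13p\sqrt\ep.
$$
So $\rho\le13p\sqrt\ep$ on the whole interval. Taking $\ep_0\le(26p)^{-2}$, we conclude that
$$
\sum_{1\le i\le1/\be}T_i\le13p\,\ep+\sum_{i\ge2}(13p\sqrt\ep)^i=O(\ep).
$$
Hence $S(A)=O(\ep)$. This proves Theorem \ref{thm_sum}, and with it Theorems \ref{thm_main2} and \ref{thm_main}. \qed

\end{document}
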